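\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\ZI}{\mathbb{Z}_{\mathbb{I}}}
\DeclareMathOperator*{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\title{A short proof of an explicit Baker type bound\\ for exponential values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ernvall-Hyt\"onen, Lepp\"al\"a and Matala-aho proved an explicit Baker type
lower bound for linear forms in $1,e^{\alpha_1},\dots,e^{\alpha_m}$ over the
rationals or an imaginary quadratic field. We derive their theorem by
estimating one determinant of Sylvester type. The proof is self-contained and
does not use Siegel's lemma. It also gives smaller constants, and these do not
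involve the field.
\end{abstract}

\section{Introduction}

Throughout, $\mathbb{I}$ is either $\mathbb{Q}$ or an imaginary quadratic
field, with ring of integers $\ZI$. Fix $m\ge2$ and distinct elements
$\alpha_0=0,\alpha_1,\dots,\alpha_m$ of $\mathbb{I}$. For a non-zero vector
$\overline\beta=(\beta_0,\dots,\beta_m)\in\ZI^{m+1}$ put
\[
\Lambda=\beta_0+\beta_1e^{\alpha_1}+\dots+\beta_me^{\alpha_m},
\qquad h_j=\max\{1,|\beta_j|\}.
\]
A lower bound for $|\Lambda|$ is said to be of Baker type if it takes account
of the individual sizes $h_j$. The bounds considered here have the shape
\begin{equation}\label{shape}
|\Lambda|>H^{-1-c/\sqrt{\log\log H}}
\qquad\text{for}\quad H\ge\max\{h_1\cdots h_m,\,H_0\}.
\end{equation}

The first result of this kind is due to Baker \cite{Ba}, who treated
$\mathbb{I}=\mathbb{Q}$ with Pad\'e type approximations of the first kind.
Mahler \cite{Ma} computed admissible constants. Sankilampi \cite{Sa} used
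approximations of the second kind, following the work of V\"a\"an\"anen and
Zudilin \cite{VZ} on $q$-series. Along the same lines, Ernvall-Hyt\"onen,
Lepp\"al\"a and Matala-aho \cite{ELM} obtained an explicit bound over every
field $\mathbb{I}$, with a better dependence on $m$.

All these proofs obtain their approximations from Siegel's lemma; see the
accounts in \cite{MS} and \cite{Va}. The proof in \cite{ELM} begins with a
refinement of that lemma over $\ZI$. The resulting approximations are
differentiated, $m+1$ independent ones are selected and estimated, and the
estimates are inserted into a general criterion of Matala-aho \cite{TM}.

We shall construct no approximations. Instead we work modulo $T^n$ with the
$m+1$ explicit polynomials
\[
(T+\alpha_1)^n,\ \dots,\ (T+\alpha_m)^n,\qquad
V=\sum_{j=0}^m\beta_j\sum_{r<n}\frac{(T+\alpha_j)^r}{r!}.
\]
Suitable multiples of them by powers of $T$ form a basis. After clearing
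denominators, the determinant of this basis is a non-zero element of $\ZI$.
But $V$ differs from $\Lambda e^T$ only by tails of exponential series, and row
operations remove the first terms of the $j$th tail. The larger $h_j$ is, the
more terms we remove. If $|\Lambda|$ were too small, the determinant would have
absolute value less than $1$.

Several ingredients come from earlier work. The idea of replacing Siegel's
lemma by a determinant is Laurent's \cite{La}. It was applied to the
Lindemann--Weierstrass theorem by Sert \cite{Se} and to the
Siegel--Shidlovskii theorem by Bertrand \cite{Be}, although we know of no
earlier application to \eqref{shape}. The coefficient vectors of the powers
$(T+\alpha_j)^r$ are, up to normalization, the rows of the linear system solved
in \cite{ELM}, whose minors were studied by Matala-aho and Sepp\"al\"a
\cite{MS}. Truncated sums such as $V(0)$ go back to Fourier's proof that $e$ is
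irrational, and they are central in \cite{BBR}. Finally, our non-vanishing
lemma rests on the classical count of the zeros of a Wronskian, which also
underlies \cite[Lemma 3.4]{ELM}. None of the results of these papers is used in
the proofs below.

\section{Results and comparison}

\subsection{Results}

Write $\alpha_j=x_j/y_j$ with $x_j\in\ZI$ and $y_j\in\mathbb{Z}^+$, where
$x_0=0$ and $y_0=1$, and put
\[
g=\max_{0\le j\le m}\{|x_j|+y_j\}.
\]
A non-zero element of $\ZI$ has absolute value at least $1$, so $g\ge2$. Also
$1+|\alpha_j|\le g$ for all $j$.

\begin{Theorem}\label{main}
Let $L\ge g^{64m^2}$ be a real number, and put $H=L^L$ and
$\delta=\sqrt{\log g/\log L}$. Then
\[
|\Lambda|>H^{-1-4(m+1)\delta}
\]
for every non-zero $\overline\beta\in\ZI^{m+1}$ with $h_1\cdots h_m\le H$.
\end{Theorem}

This contains the main theorem of \cite{ELM}. To state the latter we recall
its constants; our $g$ is called $g_2$ there. Let
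\begin{gather*}
g_1=\lcm(y_0,\dots,y_m),\qquad g_3=\max_j|\alpha_j|,\qquad
g_4=\max_{j\ge1}\{1+|\alpha_j|^{-1}\},\\
b_0=\sqrt{\log g}+\frac{\log g_4}{2\sqrt{\log g}},\qquad
e_0=3\sqrt{\log g}+\frac{\log g_4}{2\sqrt{\log g}},\\
b_1=\max\Big\{0,\log\frac{g_1}{gg_4}\Big\},\qquad
e_1=\max\Big\{0,1+\log\frac{4g_1(1+g_3)^2}{gg_4}\Big\},\\
A=b_0+e_0m,\qquad B=1+b_0+b_1+e_1m,\qquad C=m,\\
D=b_0m+e_0m^2,\qquad E=(1+b_0+b_1)m+(2e_0+e_1)m^2,\qquad
\log\gamma=(3me_0)^2.
\end{gather*}

\begin{Corollary}[{\cite[Theorem 2.1]{ELM}}]\label{elm}
Let $\overline\beta\in\ZI^{m+1}$ be non-zero, let $H_j\ge h_j$ for
$j=1,\dots,m$, and suppose that
$H=\prod_{j=1}^m(2mH_j)\ge e^{(\gamma\log\gamma)/2}$. Define $z>1$ by
$z\log z=2\log H$. Then
\[
|\Lambda|>\frac{1}{2e^EH^{1+\epsilon(H)}},
\]
where
\[
\epsilon(H)=A\Big(\frac{2z}{\log H}\Big)^{1/2}+B\frac{z}{\log H}
+C\frac{\log z}{\log H}+D\frac{(\log z)^{1/2}}{\log H}.
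\]
\end{Corollary}

In the form \eqref{shape}, Theorem \ref{main} reads as follows.

\begin{Corollary}\label{loglog}
If $\overline\beta\in\ZI^{m+1}$ is non-zero, $H\ge h_1\cdots h_m$ and
$\log H\ge g^{66m^2}$, then
\[
|\Lambda|>H^{-1-c/\sqrt{\log\log H}},\qquad c=4.1(m+1)\sqrt{\log g}.
\]
\end{Corollary}

\subsection{Comparison with the earlier bound}

In \cite{ELM} the number $H$ is subject to one more lower bound, which depends
on $\mathbb{I}$ through the constants in Siegel's lemma. Corollary \ref{elm}
shows that this condition can be dropped. The value of $c$ given in
\cite[Corollary 2.3]{ELM} exceeds $(7m+3)\sqrt{\log g}$, so Corollary
\ref{loglog} improves it for every $m\ge2$. The order $(\log\log H)^{-1/2}$ of
the error term is the same as in Baker's work.

\begin{Example}
For $\alpha_j=j$ we have $g=m+1$. Thus \eqref{shape} holds for the numbers
$1,e,\dots,e^m$ with
\[
c=4.1(m+1)\sqrt{\log(m+1)},\qquad \log H_0=(m+1)^{66m^2}.
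\]
The introduction of \cite{ELM} gives $c=(7m+4)\sqrt{\log(m+1)}$, with
$\log H_0>(m+1)^{81m^2}$. Our values also apply to
$1,e,e^{1/2},\dots,e^{1/m}$, where again $g=m+1$.
\end{Example}

\section{Proofs}

Let $l_1,\dots,l_m\ge0$ and $K>m^2$ be integers, to be chosen in Section
\ref{choice}, and put
\begin{equation}\label{par}
\nu_j=l_j+K,\qquad n=\nu_1+\dots+\nu_m+K-m^2.
\end{equation}
We work in the $n$-dimensional algebra $R=\mathbb{C}[T]/(T^n)$. Its elements
are identified with their rows of coefficients in the basis
$1,T,\dots,T^{n-1}$. The norm $\|\sum_{h<n}c_hT^h\|=\sum_{h<n}|c_h|$ is
submultiplicative, so exponential series converge in $R$. Set
\[
S(w)=\sum_{r=0}^{n-1}\frac{w^r}{r!},\qquad
V=\sum_{j=0}^m\beta_jS(T+\alpha_j)\in R.
\]
Let $U\subseteq R$ be the subspace spanned by the elements
\[
T^i(T+\alpha_j)^n,\qquad 1\le j\le m,\quad 0\le i<\nu_j.
\]
Thus $U$ contains the product of $(T+\alpha_j)^n$ with any polynomial of degree
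less than $\nu_j$.

\subsection{A non-vanishing lemma}

\begin{Lemma}\label{span}
The space $R$ is spanned by $U$ together with $V,TV,\dots,T^{K-1}V$.
\end{Lemma}

\begin{proof}
Suppose that a non-zero linear functional $\lambda$ on $R$ vanishes on $U$ and
on these $K$ elements. For $j=0,\dots,m$ define
\[
P_j(t)=\lambda\big(S(t(T+\alpha_j))\big),\qquad f_j(t)=e^{-\alpha_jt}P_j(t).
\]
Each $P_j$ is a polynomial of degree less than $n$. We show that the Wronskian
of $f_0,\dots,f_m$ has too many zeros.

\emph{The point $t=0$.} Since $T^n=0$, we have
$f_0(t)=\lambda(e^{tT})=\sum_{h<n}\lambda(T^h)t^h/h!$, which is a non-zero
polynomial. For $j\ge1$, the identity $e^{tT}=e^{-\alpha_jt}e^{t(T+\alpha_j)}$
gives
\[
f_0(t)-f_j(t)=e^{-\alpha_jt}\sum_{r\ge n}
\lambda\big((T+\alpha_j)^r\big)\frac{t^r}{r!}.
\]
The terms with $r<n+\nu_j$ vanish because $\lambda(U)=0$. Hence
\begin{equation}\label{at0}
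\ord_{t=0}\,(f_0-f_j)\ge n+\nu_j,\qquad j=1,\dots,m.
\end{equation}
As $f_0$ has order less than $n$ at $0$, it follows that no $P_j$ is zero.

\emph{The point $t=1$.} From $S'(w)=S(w)-w^{n-1}/(n-1)!$ we get
\[
\frac{d}{dt}\Big(e^{-\alpha_jt}S(t(T+\alpha_j))\Big)
=e^{-\alpha_jt}\Big(T\,S(t(T+\alpha_j))
-\frac{t^{n-1}}{(n-1)!}(T+\alpha_j)^n\Big).
\]
For $k<K$ we have $\lambda(T^k(T+\alpha_j)^n)=0$, because $K\le\nu_j$ if
$j\ge1$, and $T^n=0$ if $j=0$. So induction on $k$ gives
\[
f_j^{(k)}(t)=e^{-\alpha_jt}\lambda\big(T^kS(t(T+\alpha_j))\big),
\qquad 0\le k<K.
\]
The combination $F=\sum_{j=0}^m\beta_je^{\alpha_j}f_j$ therefore satisfies
\begin{equation}\label{at1}
F^{(k)}(1)=\lambda(T^kV)=0,\qquad 0\le k<K.
\end{equation}

\emph{The Wronskian.} We have
\[
\det\big(f_j^{(i)}(t)\big)_{0\le i,j\le m}
=e^{-(\alpha_1+\dots+\alpha_m)t}Q(t),\qquad
Q=\det\Big(\big(\tfrac{d}{dt}-\alpha_j\big)^iP_j\Big).
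\]
The polynomial $Q$ has degree at most $\sum_j\deg P_j\le(m+1)(n-1)$. Its
coefficient in degree $\sum_j\deg P_j$ is the product of the leading
coefficients of the $P_j$ and the Vandermonde determinant of the distinct
numbers $-\alpha_j$. Thus $Q\ne0$.

Subtract the column of $f_0$ from the other columns of the Wronskian. By
\eqref{at0}, $Q$ has order at least $\sum_{j=1}^m(n+\nu_j-m)$ at $0$.
Alternatively, choose $j$ with $\beta_j\ne0$ and replace $f_j$ by $F$. This
multiplies the Wronskian by $\beta_je^{\alpha_j}$, so by \eqref{at1} $Q$ has
order at least $K-m$ at $1$. By \eqref{par}, these two lower bounds add up to
$(m+1)(n-1)+1>\deg Q$, a contradiction.
\end{proof}

\subsection{The determinant}

Put $q=n!\,(y_1\cdots y_m)^n$, so that $qV$ has coefficients in $\ZI$, and
define
\begin{equation}\label{W}
W=\Lambda e^T-\sum_{j=1}^m\beta_j\sum_{r\ge n+l_j}\frac{(T+\alpha_j)^r}{r!}
\in R.
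\end{equation}

\begin{Lemma}\label{det}
We have $q\|W\|\ge g^{-n^2/(K-m^2)}$.
\end{Lemma}

\begin{proof}
The elements $T^i(y_jT+x_j)^n$ with $1\le j\le m$ and $0\le i<\nu_j$ span $U$,
have coefficients in $\ZI$, and have norm at most $g^n$. Choose a basis of $U$
among them, say with $u$ elements. Since $u\le\nu_1+\dots+\nu_m$, we have
$n-u\ge K-m^2>0$. By Lemma \ref{span}, this basis can be completed to a basis of
$R$ by $n-u$ of the elements $qT^kV$ with $k<K$. The determinant $\Delta$ of
these $n$ rows is a non-zero element of $\ZI$, so $|\Delta|\ge1$.

Since $\Lambda e^T=\sum_{j=0}^m\beta_je^{T+\alpha_j}$ and $e^T=S(T)$ in $R$, we
have
\[
W-V=\sum_{j=1}^m\beta_j\sum_{n\le r<n+l_j}\frac{(T+\alpha_j)^r}{r!}.
\]
As $\nu_j=l_j+K$, it follows that $T^k(W-V)\in U$ for $k<K$. Hence $\Delta$ is
unchanged when each row $qT^kV$ is replaced by $qT^kW$. The absolute value of a
determinant is at most the product of the norms of its rows, and so
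\[
1\le|\Delta|\le g^{nu}\,(q\|W\|)^{n-u}.
\]
The lemma follows, since $nu/(n-u)\le n^2/(K-m^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and the corollaries}\label{choice}

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis on $L$ says that $\delta\le1/(8m)$. Also $\delta^2L\ge1$ because
$g^L\ge L$, so $\delta L\ge\sqrt L\ge g^{32m^2}$. This exceeds both $10(m^2+1)$
and $2g+m$. Therefore $K=\lfloor2\delta L\rfloor$ satisfies
\begin{equation}\label{K}
K-m^2\ge1.9\,\delta L,\qquad g^K\ge2^{2g+m}\ge(m+1)e^g.
\end{equation}
Since $h_1\cdots h_m\le L^L$, there are integers $a_j\ge0$ with
\[
h_j\le L^{a_j},\qquad L\le a_1+\dots+a_m\le L+m.
\]
Indeed, take $a_j=\lceil\log h_j/\log L\rceil$ and increase $a_1$ if necessary.
We choose $l_j=a_j+K$. Then $n=a_1+\dots+a_m+(2m+1)K-m^2$ by \eqref{par}, whence
\begin{equation}\label{n}
L\le n\le L+(2m+1)K\le\tfrac{13}{8}L,\qquad l_j\le n-K.
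\end{equation}

Suppose that $|\Lambda|\le L^{-L-4(m+1)\delta L}$. By \eqref{n} this implies
$|\Lambda|\le L^{-n-K}$. Using $n!\le(\frac{n+1}{2})^n\le L^n$ and $n\ge L$, we
obtain
\[
n!\,|\Lambda|\le L^{-K},\qquad
\frac{n!\,|\beta_j|}{(n+l_j)!}\le L^{a_j-l_j}=L^{-K}\quad(j=1,\dots,m).
\]
Now estimate \eqref{W} by means of $\|e^T\|\le e$, $\|T+\alpha_j\|\le g$ and
$\sum_{r\ge s}g^r/r!\le e^gg^s/s!$. Since $q\le n!\,g^{mn}$, we get from
\eqref{n} and \eqref{K}
\[
q\|W\|\le g^{mn}L^{-K}\Big(e+e^g\sum_{j=1}^mg^{n+l_j}\Big)
\le g^{mn}L^{-K}(m+1)e^gg^{2n-K}\le g^{(m+2)n}L^{-K}.
\]
As $g=L^{\delta^2}$, comparison with Lemma \ref{det} gives
\[
K\le\delta^2\Big((m+2)n+\frac{n^2}{K-m^2}\Big).
\]
Divide by $\delta L$ and use \eqref{K}, \eqref{n} and $(m+2)\delta\le1/4$. The
result is
\[
1.9\le\frac14\cdot\frac{13}{8}+\frac{1}{1.9}\Big(\frac{13}{8}\Big)^2<1.8,
\]
a contradiction.
\end{proof}

In both corollaries $H\ge h_1\cdots h_m$. We define $L>1$ by $L^L=H$, and it
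remains to check that $L\ge g^{64m^2}$ and to compare the exponents.

\begin{proof}[Proof of Corollary \ref{elm}]
We have $\gamma\log\gamma\le z\log z=2L\log L\le2L\log(2L)$, and hence
$\gamma\le z\le2L$. Since $e_0\ge3\sqrt{\log g}$, we have $\gamma\ge g^{81m^2}$,
so $L\ge g^{64m^2}$. In particular $\log z\le\log(2L)\le(7/6)^2\log L$. All the
terms of $\epsilon(H)$ are positive, and $A\ge(3m+1)\sqrt{\log g}$. Keeping only
the first term, we find
\[
\epsilon(H)\ge\frac{2A}{\sqrt{\log z}}\ge\frac{12}{7}(3m+1)\delta
\ge4(m+1)\delta,
\]
where the last step uses $m\ge2$. As $2e^E>1$, the claim follows from Theorem
\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{loglog}]
We have $\log\log H=s+\log s$ with $s=\log L$. The function $s+\log s$ is
increasing, and it is at most $1.03s$ for $s\ge177$. Since $64m^2\log g>177$ and
$1.03\cdot64<66$, the hypothesis gives $\log L\ge64m^2\log g$, and then
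$\log\log H\le1.03\log L$. Now apply Theorem \ref{main} and note that
$4\sqrt{1.03}<4.1$.
\end{proof}

\end{document}
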